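\documentclass{amsart}
\usepackage{amssymb,mathtools,hyperref}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Welding, entropy, and the two-sided spectrum]{Conformal welding, entropy, and the two-sided spectrum of harmonic measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

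\begin{abstract}
We determine, for most values of the exponents, how much the harmonic measures of two disjoint planar domains can concentrate on the same small disks. The universal two-sided spectrum equals the spectrum of a circle precisely on the convex side of an explicit parabola. It equals the spectrum of a wedge beyond a second curve, which we locate asymptotically. The first result rests on a sharp inequality for the relative entropies of a measure on a Jordan curve with respect to the two harmonic measures. We apply these results to bound the two-sided dimension spectrum, to compute it to first order at the point given by Makarov's theorem, and to extend the Bers inequality from periodic orbits to ergodic invariant measures of conformal matings.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Jordan curve carries one harmonic measure for each of its sides, and its welding homeomorphism records how the two measures are related. Many curves in conformal dynamics are given to us only through this homeomorphism. Examples are limit sets of quasi-Fuchsian groups, Julia sets of matings of Blaschke products, and the curves that Lyubich, Merenkov, Mukherjee and Ntalampekos obtain by David surgery from two piecewise analytic circle maps \cite[\S5]{LMMN25}. Conformal removability guarantees that such a curve is determined by its two sides; see \cite{Nta26} for a recent characterization of that property. It does not tell us what the curve looks like. The basic quantitative question is the following: on how large a set can the two harmonic measures scale in a prescribed way?

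For one side, this is the subject of the universal spectrum of harmonic measure \cite{Mak98}. By \cite{CJ92}, it includes the growth problem for coefficients in the class $\Sigma$, a coefficient problem that also motivates \cite[\S12]{LMMN25}. Carleson and Makarov \cite{CM94} showed that for large $p$ the growth of $\sum\omega(B_j)^p$, over disjoint disks of equal radius, is maximized by a slit domain. Brennan's conjecture states that this is so for all $p\ge4$. It was recently proved by OpenAI \cite{OAI26}, and Binder, Ivrii, Prause and Smirnov \cite{BIPS26} extended the method to the rest of the real spectrum.

Much less is known for two sides; see the survey \cite{BS05}. The classical tool is Beurling's inequality $\omega_+(B)\omega_-(B)\le C(\operatorname{diam}B)^2$ (see \cite{BCGJ89}), which concerns one disk at a time. There are also estimates for quasicircles in terms of the dilatation \cite{PS11}. In this paper we prove estimates that count disks, hold with no regularity assumption, and are sharp on large open sets of exponents.

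Let $\Omega=(\Omega_+,\Omega_-)$ be a pair of disjoint domains in $\widehat\C$, with harmonic measures $\omega_\pm$. For $p,q>0$, let $\Pi_\Omega(p,q)$ be the infimum of all $t\in\R$ such that
\[
\sum_j\omega_+(B_j)^p\,\omega_-(B_j)^q\le r^{-t}
\]
for all small $r$ and all families of disjoint spherical disks $B_j$ of radius $r$. This number is M\"obius invariant and does not depend on the poles. Unless stated otherwise, we place the poles at $0\in\Omega_+$ and $\infty\in\Omega_-$ and use Euclidean disks. The \emph{universal two-sided spectrum} is $\Pi=\sup_\Omega\Pi_\Omega$. Throughout, we write
\[
S=(\sqrt p+\sqrt q)^2,\qquad D=(\sqrt p-\sqrt q)^2 .
\]
There are two obvious competitors. The two sides of a circle give $\Pi\ge1-p-q$. The vertex of a wedge with angles in the ratio $\sqrt p:\sqrt q$ gives $\Pi\ge-S/2$. Our main result says when they are extremal.

\begin{thmx}[The two-sided spectrum]\label{thm:A}
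There is an absolute constant $C$ such that the following hold for all $p,q>0$.
\begin{enumerate}[\upshape(i)]
\item $\Pi(p,q)=1-p-q$ if and only if $D\le1\le S$.
\item $\Pi(p,q)=-S/2$ if $D\ge4+C(D/S)^{1/3}$, and $\Pi(p,q)>-S/2$ if $D<4$.
\item $\Pi(p,q)\le\frac12(X+X^{-1})-p-q$ for $X=S$, and also for $X=D$ if $D\neq0$.
\end{enumerate}
\end{thmx}

Thus $\Pi$ is explicit on a set of asymptotic density one in the quadrant. On the remaining part of $\{S\geq1\}$, it exceeds the larger of the two model values by at most $1/4$. The region in (i) is the convex side of the parabola $(1-p-q)^2=4pq$. The inequalities of H\"older and Beurling give only the half-strip $|p-q|\le1\le p+q$ inside it. Two of the new cases are
\[
\sum_j\bigl(\omega_+(B_j)\omega_-(B_j)\bigr)^{1/4}\le r^{-1/2-o(1)},\qquad
\sum_j\omega_+(B_j)^4\omega_-(B_j)\le r^{4-o(1)} .
\]
Part (ii) is a two-sided form of Brennan's problem. As $S\to\infty$ the threshold tends to $D=4$, which for $q=0$ is Brennan's exponent.

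Behind part (i) is an inequality with no error terms. We write $H(\mu\,|\,\omega)=\int\log(d\mu/d\omega)\,d\mu$ for the relative entropy.

\begin{thmx}[Entropy inequality]\label{thm:B}
Let $\Gamma$ be a positively oriented analytic Jordan curve separating $0$ from $\infty$. Every probability measure $\mu$ on $\Gamma$ with smooth positive density satisfies
\begin{equation}\label{eq:entropy}
\left|\int_\Gamma\log\frac{dz}{2\pi iz\,d\mu}\,d\mu\right|^2\le H(\mu\,|\,\omega_+)\,H(\mu\,|\,\omega_-).
\end{equation}
Moreover, let $p,q\ge0$ and $t\in\C$ satisfy $p+q+\re t=1$. Then the inequality
\begin{equation}\label{eq:integral}
\int_\Gamma(d\omega_+)^p(d\omega_-)^q\left|\Bigl(\frac{dz}{2\pi iz}\Bigr)^t\right|\le1
\end{equation}
holds for all such curves if and only if $|t|^2\le4pq$.
\end{thmx}

Here $\arg(dz/iz)$ is the continuous branch with mean zero with respect to $\omega_+$.

Next, we turn to dimension. Let $E(\alpha_+,\alpha_-)$ be the set of points $x$ such that
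\[
\limsup_{r\to0}\frac{\log\omega_\pm(B(x,r))}{\log r}\le\alpha_\pm
\]
for both signs, and let $\mathcal F(\alpha_+,\alpha_-)$ be the supremum of its packing dimension over all pairs $\Omega$. The set is empty unless $\alpha_+=\alpha_-=1$, or $\alpha_++\alpha_->2$ and the quantity
\[
\Theta=\frac{2\alpha_+\alpha_--\alpha_+-\alpha_-}{\alpha_++\alpha_--2}
=1+\frac{2(\alpha_+-1)(\alpha_--1)}{\alpha_++\alpha_--2}
\]
is non-negative; this is Beurling's condition. We set $\Theta=1$ at $(1,1)$, the point where the spectrum has the value $1$ given by Makarov's theorem \cite{Mak85}.

\begin{thmx}[Two-sided dimension spectrum]\label{thm:C}
Under Beurling's condition,
\[
\mathcal F(\alpha_+,\alpha_-)\le\min\{\sqrt\Theta,\,C\Theta\},
\]
where $C$ is an absolute constant. The first bound is sharp to first order at $(1,1)$: if $u+v>0$, then
\[
\mathcal F(1+\tau u,1+\tau v)=1+\frac{uv}{u+v}\,\tau+o(\tau)\quad\text{as }\tau\to0^+ .
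\]
\end{thmx}

For instance, a Jordan curve whose two Riemann maps are $\theta$-H\"older has dimension at most $\theta^{-1/2}$.

Finally, we return to matings. Let $\Gamma$ be a Jordan curve with sides $\Omega_\pm$, and let $X\subset\Gamma$ be compact. Let $R$ be holomorphic or anti-holomorphic near $X$, with $R(X)\subset X$. Suppose that $R$ is expanding on $X$ and preserves each of $\Omega_+,\Gamma,\Omega_-$ near $X$. The Riemann maps of $\Omega_\pm$ conjugate $R$ to circle maps $f_\pm$, which are analytic near the preimages of $X$ by reflection. This setting covers the whole Julia set of a mating of hyperbolic Blaschke products. It also covers the expanding invariant sets, away from the break points, of the matings in \cite[Theorem~5.2]{LMMN25}.

\begin{thmx}[Lyapunov exponents of matings]\label{thm:D}
Let $\mu$ be an ergodic invariant probability measure on $X$ with entropy $h$. Let $\chi,\chi_+,\chi_-$ be its Lyapunov exponents for $R,f_+,f_-$. Then
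\[
h^2(\chi_++\chi_--2\chi)\le\chi\,(2\chi_+\chi_--\chi\chi_+-\chi\chi_-).
\]
\end{thmx}

For $h=0$ this reads $1/\chi_++1/\chi_-\le2/\chi$, the form of the Bers inequality for quasi-Fuchsian groups \cite{Ber70}. For $h>0$ it is equivalent to
\[
\Bigl(\frac{\chi-h}{\chi+h}\Bigr)^2\le\frac{\chi_+-h}{\chi_++h}\cdot\frac{\chi_--h}{\chi_-+h}.
\]

Our results fall short of a complete solution. We do not compute $\Pi$ when $S<1$, or in the strip between the regions of (i) and (ii). We reach the threshold $D=4$ only asymptotically, so we do not recover Brennan's conjecture. See Problem~\ref{problem} for the stronger bound that one expects.

Let us describe the methods and their origins. We do not use the critical point method of \cite{OAI26,BIPS26}. For Theorem~\ref{thm:B} and for the upper bounds in Theorem~\ref{thm:A}(i) and (iii), we apply the classical Grunsky inequality for two non-overlapping domains to the Fourier modes of the measure under study. Summing over the modes isolates the diagonal of each symmetric kernel, while the antisymmetric parts, which depend only on the cyclic order, produce the entropy. Hedenmalm and Shimorin \cite{HS20} bounded the diagonals of such kernels with respect to Lebesgue measure. For part (ii) we estimate entropy by the error made in predicting the position of a corner from $F''/F'$. The first step there is an analytic form of Duncan's formula for mutual information \cite{Dun70}. The wedge phase, and the example that limits it, have one-sided predecessors in \cite{CM94}.

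\section{Preliminaries on pairs of disjoint domains}

\subsection{Green's functions}
Replace $\Omega_+$ by the complement of the component of $\widehat\C\setminus\Omega_+$ that contains $\Omega_-$, and then do the same with the roles exchanged. This gives disjoint simply connected domains $U_\pm\supset\Omega_\pm$. Let $F_+\colon\D\to U_+$ and $1/F_-\colon\D\to U_-$ be conformal, with $F_\pm(0)=0$. Let $g_\pm$ be the Green's functions of $U_\pm$, extended by zero, so that $g_+(F_+(z))=g_-(1/F_-(z))=\log(1/|z|)$. We set
\[
M_\pm(x,r)=\max\{g_\pm(w):|w-x|\le r\}.
\]
The Green's function of $\Omega_\pm$ is at most $g_\pm$, and away from the pole it is subharmonic with Riesz measure $\omega_\pm$. By Jensen's formula, away from the poles,
\begin{equation}\label{eq:jensen}
\omega_\pm(B(x,r))\le M_\pm(x,2r)/\log2 .
\end{equation}
If $r$ is small and both $M_\pm(x,r)$ are positive, then $x$ lies in a fixed compact annulus in $\C\setminus\{0\}$. For such $x$ we have $M_\pm(x,2r)\to0$ uniformly as $r\to0$.

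\subsection{The Grunsky inequality}
Write $F=F_+$. Consider the following holomorphic functions on $\D^2$, each of which vanishes when one of the variables is $0$:
\[
G(z,z')=\log\Bigl(\frac{F(z)-F(z')}{z-z'}\cdot\frac{zz'F'(0)}{F(z)F(z')}\Bigr),\qquad
A(z,\zeta)=\log\bigl(1-F_+(z)F_-(\zeta)\bigr).
\]
Note that $G$ is symmetric. Let $V=F(\rho\D)$, where $\rho<1$. The set of pairs $(w,w')\in\overline V\times(\widehat\C\setminus V)$ with $w\ne w'$ is simply connected. On it there is a continuous branch of $\log(1-w/w')$ that vanishes for $w=0$ and for $w'=\infty$. At $(F(z),1/F_-(\zeta))$ this branch equals $A(z,\zeta)$. For $|z|\le|z'|=\rho$ and $z\ne z'$ it satisfies
\begin{equation}\label{eq:branch}
\log\Bigl(1-\frac{F(z)}{F(z')}\Bigr)=\log\Bigl(1-\frac z{z'}\Bigr)+G(z,z')+\log\frac{F(z)}{zF'(0)},
\end{equation}
because both sides have the same exponential and vanish at $z=0$.

For a complex measure $\nu$ with compact support in $\D$, define
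\[
\|\nu\|^2=\iint\log\frac1{1-z\overline{z'}}\,d\nu(z)\,d\overline{\nu}(z')=\sum_{m\ge1}\frac1m\Bigl|\int z^m\,d\nu\Bigr|^2 .
\]
We write $G(\nu,\nu')$ and $A(\nu,\nu')$ for the integrals of the kernels against $\nu\otimes\nu'$. The next lemma is classical (see \cite{Hum72}), and we include its short proof.

\begin{lemma}\label{lem:grunsky}
For complex measures $\nu,\nu_+,\nu_-$ with compact support in $\D$,
\[
|G(\nu,\nu_+)+A(\nu,\nu_-)|^2\le\|\nu\|^2\bigl(\|\nu_+\|^2+\|\nu_-\|^2\bigr).
\]
\end{lemma}

\begin{proof}
For $\rho$ close to $1$, the function
\[
\Phi(w)=\int\log\bigl(1-F_+(z)/w\bigr)\,d\nu_+(z)+\int\log\bigl(1-wF_-(\zeta)\bigr)\,d\nu_-(\zeta)
\]
is holomorphic on the closed annulus bounded by $F_+(\rho\mathbb S^1)$ and $1/F_-(\rho\mathbb S^1)$. Let $c_m^+$ and $c_m^-$ be the Laurent coefficients of $\Phi\circ F_+$ and $\Phi\circ(1/F_-)$ on $\rho\mathbb S^1$. By Green's formula, the Dirichlet integral of $\Phi$ over the annulus equals
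\[
-\pi\sum_{m\in\Z}m\bigl(|c^+_m|^2+|c^-_m|^2\bigr)\rho^{2m},
\]
so this quantity is non-negative. By \eqref{eq:branch} and its analogue for $F_-$, we have $c^\pm_{-m}=-\frac1m\int z^m\,d\nu_\pm$ for $m\ge1$. Moreover, $\sum_{m\ge1}c_m^+z^m=G(\delta_z,\nu_+)+A(\delta_z,\nu_-)$, where $\delta_z$ is the point mass at $z$. Letting $\rho\to1$, we get $\sum_{m\ge1}m|c_m^+|^2\le\|\nu_+\|^2+\|\nu_-\|^2$. The claim now follows from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Configurations of disks}

\begin{definition}
Let $K,L\ge10$. A \emph{$(K,L)$-configuration of radius $r$} consists of points $x_1,\dots,x_N$ at mutual distance at least $Lr$, and of numbers $\eps_\pm>0$, such that
\[
\eps_\pm\le M_\pm(x_j,r)\le M_\pm(x_j,2r)\le K\eps_\pm\qquad\text{for all }j.
\]
We write $\ell_\pm=\log(1/\eps_\pm)$ and $\ell=\log(1/r)$.
\end{definition}

We always assume that $L$ is large and that $r$ is small in terms of $\Omega$ and $K$. The constants in $O(1)$ and $\asymp$ may depend on $\Omega$, on $K$, and on the exponents. The constants in $O(L^{-1/4})$ do not depend on $K$.

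\begin{lemma}[Reduction to configurations]\label{lem:reduction}
Let $p,q>0$ and $t\in\R$. Suppose that for all $K$ and all large $L$, every $(K,L)$-configuration satisfies
\begin{equation}\label{eq:count}
\bigl(1-O(L^{-1/4})\bigr)\log N\le p\ell_++q\ell_-+t\ell+O(1).
\end{equation}
Then $\Pi_\Omega(p,q)\le t$.
\end{lemma}

\begin{proof}
Fix $\eta\in(0,1/2)$, and fix $L$ so that the term $O(L^{-1/4})$ is at most $\eta$. Consider disjoint disks $B(x_j,r)$ on which both harmonic measures are positive. There are $O(r^{-2})$ of them. By \eqref{eq:jensen}, if $a$ is large, the disks for which one of $M_\pm(x_j,2r)$ is less than $r^a$ contribute $O(r^{-t})$ to the sum.

For each remaining disk, the numbers $M_\pm(x_j,2^mr)$, $1\le m\le\eta\log_2(1/r)+1$, are non-decreasing in $m$ and lie in $[r^a,1]$. Hence for some $m\le\eta\log_2(1/r)$ we have $M_\pm(x_j,2^{m+1}r)\le\frac K2M_\pm(x_j,2^mr)$ for both signs, where $K$ depends only on $a$ and $\eta$. We sort the disks according to $m$ and to the powers of two $\eps_\pm$ with $\eps_\pm\le M_\pm(x_j,2^mr)<2\eps_\pm$. There are $O(\log^3(1/r))$ classes.

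In each class, a maximal $L2^mr$-separated set of centers is a $(K,L)$-configuration of radius $2^mr$. If it has $N$ points, then the class has $O(L^2r^{-2\eta}N)$ disks. By \eqref{eq:jensen} and \eqref{eq:count}, the contribution of the class is at most a constant times
\[
r^{-2\eta}N\eps_+^p\eps_-^q=O\bigl(r^{-2\eta}N^\eta(2^mr)^{-t}\bigr)=O\bigl(r^{-t-(4+|t|)\eta}\bigr).
\]
Since $\eta$ is arbitrary, the lemma follows.
\end{proof}

\begin{lemma}[Crosscuts]\label{lem:crosscuts}
Given a $(K,L)$-configuration, there are points $z_j,\zeta_j\in\D$ with $|z_j|=e^{-\eps_+}$ and $|\zeta_j|=e^{-\eps_-}$ for which $w_j=F_+(z_j)$ and $\widetilde w_j=1/F_-(\zeta_j)$ have the following properties.
\begin{enumerate}[\upshape(a)]
\item The segment $I_j=[w_j,\widetilde w_j]$ lies in $\overline{B(x_j,r)}$. It is a crosscut of the annulus between the sets $\{g_+\ge\eps_+\}$ and $\{g_-\ge\eps_-\}$.
\item $|w_j-\widetilde w_j|\asymp\dist(w_j,\partial U_+)\asymp\dist(\widetilde w_j,\partial U_-)\asymp\eps_+|F_+'(z_j)|\asymp r$.
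\item For $j\ne k$ we have $1-|z_j|^2=O(L^{-1/4})\,|1-z_j\overline{z_k}|$, and likewise for the points $\zeta_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The two sets in (a) are disjoint, and both meet $\overline{B(x_j,r)}$. We take a closest pair of points $w_j,\widetilde w_j$ of these sets in this closed disk. This gives (a).

Put $d_j=(1-|z_j|^2)|F'(z_j)|$. By Koebe's quarter theorem,
\[
\dist(w_j,\partial U_+)\le d_j\le4\dist(w_j,\partial U_+)\le4|w_j-\widetilde w_j|\le8r .
\]
By the growth theorem, for every $z\in\D$,
\begin{equation}\label{eq:growth}
|F(z)-w_j|\le4d_j\,\frac{|1-z\overline{z_j}|^4}{(1-|z|^2)^2(1-|z_j|^2)^2}.
\end{equation}
Let $z$ lie on the radius through $z_j$, with $|z|=e^{-2K\eps_+}$. Then $g_+(F(z))>M_+(x_j,2r)$, so $|F(z)-w_j|\ge r$. Now \eqref{eq:growth} gives $r\le CK^2d_j$, which proves (b) for $F_+$. Taking $z=z_k$ in \eqref{eq:growth} and using $|w_k-w_j|\ge(L-2)r$, we obtain (c). The same argument applies to $F_-$, since $1/w$ is bi-Lipschitz on the annulus that contains the disks.
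\end{proof}

\section{The entropy inequality}\label{sec:entropy}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Parametrize $\Gamma$ by $\gamma(s)$, $s\in\R/2\pi\Z$, so that $\mu$ corresponds to $ds/2\pi$. All integrals in $s$ and $s'$ below are taken with respect to this probability measure. Write $\gamma(s)=F_+(z(s))=1/F_-(\zeta(s))$, where $z(s)=e^{i\phi_+(s)}$, $\zeta(s)=e^{-i\phi_-(s)}$, and $\phi_\pm'>0$. Let $\mathcal L$ be the integral in \eqref{eq:entropy}. Then
\[
H(\mu\,|\,\omega_\pm)=-\int\log\phi_\pm',\qquad
\mathcal L=\int\Bigl(\log\phi_+'(s)+\log\frac{zF'(z)}{F(z)}\Big|_{z=z(s)}\Bigr).
\]

For a kernel $Q$ on the torus, put $\widehat Q(n)=\iint Q(s,s')e^{in(s-s')}$. We call a smooth kernel \emph{balanced} if it is the sum of a symmetric kernel, a function of $s$, and a function of $s'$. In this case $\widehat Q$ is even, so
\begin{equation}\label{eq:diagonal}
\widehat Q(0)+2\sum_{n\ge1}\widehat Q(n)=\int Q(s,s).
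\end{equation}
The kernel $Q_*=\log(1-e^{i(s-s')})$ has $\widehat{Q_*}(n)=0$ for $n\ge0$. For $0<\theta<2\pi$ we have $\log(1-e^{i\theta})=\log(2\sin\frac\theta2)+\frac i2(\theta-\pi)$. It follows that
\[
\log\bigl(1-e^{i(\phi_\pm(s)-\phi_\pm(s'))}\bigr)=Q_*+Q_\pm,
\]
where $Q_\pm$ is balanced and $Q_\pm(s,s)=\log\phi_\pm'(s)$. The identity \eqref{eq:branch} is valid here with $\rho=1$. It shows that $A(z(s),\zeta(s'))=Q_*+Q_0$, where $Q_0$ is balanced and $\int Q_0(s,s)=\mathcal L$.

For $n\ge0$, let $\nu_n$ be the image of $e^{ins}ds/2\pi$ under $s\mapsto z(s)$, and let $\widetilde\nu_n$ be the image of $e^{-ins}ds/2\pi$ under $s\mapsto\zeta(s)$. Then
\[
\|\nu_n\|^2=-\widehat{Q_+}(n),\qquad\|\widetilde\nu_n\|^2=-\widehat{Q_-}(n),\qquad A(\nu_n,\widetilde\nu_n)=\widehat{Q_0}(n).
\]
Lemma~\ref{lem:grunsky} extends to these measures. Indeed, we contract them radially and pass to the limit, first in $\zeta$ and then in $z$, using \eqref{eq:branch} and dominated convergence. Taking $\nu_+=0$ in the lemma, we get $|\widehat{Q_0}(n)|\le\|\nu_n\|\,\|\widetilde\nu_n\|$. We sum over $n$ with the weights of \eqref{eq:diagonal} and apply the Cauchy--Schwarz inequality. This gives \eqref{eq:entropy}.

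Let $Z$ be the integral in \eqref{eq:integral}. By Jensen's inequality,
\begin{equation}\label{eq:gibbs}
\log Z\ge-pH(\mu\,|\,\omega_+)-qH(\mu\,|\,\omega_-)+\re(t\mathcal L)
\end{equation}
for every $\mu$, with equality when $\mu$ is the normalized integrand. If $|t|^2\le4pq$, the right side is non-positive by \eqref{eq:entropy}, so $Z\le1$.

Conversely, let $\gamma(s)=(e^{is}-a)/(1-\overline be^{is})$ with small $a,b\in\C$. Then
\[
H(\mu\,|\,\omega_+)=-\log(1-|a|^2),\quad H(\mu\,|\,\omega_-)=-\log(1-|b|^2),\quad\mathcal L=\log(1-a\overline b).
\]
To second order, the right side of \eqref{eq:gibbs} equals $-p|a|^2-q|b|^2-\re(ta\overline b)$. If $|t|^2>4pq$, this is positive for suitable $a,b$, and hence $Z>1$.
\end{proof}

\section{The circle phase}\label{sec:circle}

We now repeat the preceding argument with a discrete measure, using both kernels of Lemma~\ref{lem:grunsky}.

\begin{prop}\label{prop:circle}
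For all $\lambda>0$ and $s\in\R\setminus\{-1,1\}$,
\begin{equation}\label{eq:family}
\Pi\Bigl(\frac{(1+s)^2}{4\lambda},\frac{(1-s)^2}{4\lambda}\Bigr)\le\frac{\lambda^2-s^2}{2\lambda}.
\end{equation}
\end{prop}

\begin{proof}
We verify \eqref{eq:count}. Consider a configuration and the points given by Lemma~\ref{lem:crosscuts}. After discarding at most one point, we may assume that $N$ is odd. We label the points so that $\theta_j=\arg z_j$ satisfies $\theta_1<\dots<\theta_N<\theta_1+2\pi$. The segments $I_j$ are disjoint crosscuts of an annulus, so the points $\overline{\zeta_j}$ are in the same cyclic order.

For an $N\times N$ matrix $T$, put $\widehat T(n)=N^{-2}\sum_{j,k}T_{jk}e^{2\pi in(j-k)/N}$ and
\[
\tr^\pm T=\widehat T(0)+2\sum_{n=1}^{(N-1)/2}\widehat T(\pm n).
\]
Then
\begin{equation}\label{eq:trace}
\tr^\pm T=\frac1N\sum_jT_{jj}\pm i\sum_{j,k}J_{jk}T_{jk},\qquad
J_{jk}=\frac2{N^2}\sum_{n=1}^{(N-1)/2}\sin\frac{2\pi n(j-k)}N .
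\end{equation}
The matrix $J$ is antisymmetric and has zero row and column sums. Hence symmetric matrices, and matrices that depend on only one index, do not contribute to the second sum. For $j\ne k$ we have $|J_{jk}|\le2N^{-2}|\sin(\pi(j-k)/N)|^{-1}$, so $\sum|J_{jk}|\le C\log N$.

For $j\ne k$, the number $\log(1-z_j/z_k)$ has symmetric real part, and its imaginary part is $\frac12(\theta_j-\theta_k)-\frac\pi2\sgn(j-k)$. The matrix $\frac\pi2\sgn(j-k)-\frac\pi N(j-k)$ equals $\frac\pi2-\frac{\pi d}N$, where $d\in\{1,\dots,N-1\}$ is the residue of $j-k$. Since $\sum_dd\sin(2\pi nd/N)=-\frac N2\cot(\pi n/N)$, we obtain
\begin{equation}\label{eq:sawtooth}
i\sum_{j\ne k}J_{jk}\log\Bigl(1-\frac{z_j}{z_k}\Bigr)=\frac\pi N\sum_{n=1}^{(N-1)/2}\cot\frac{\pi n}N=\log N+O(1).
\end{equation}

In the rest of the proof, $\approx$ denotes equality up to $O(1)+O(L^{-1/4})\log N$. We evaluate \eqref{eq:trace} on four matrices.

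First, let $T^+_{jk}=-\log(1-z_j\overline{z_k})$. By Lemma~\ref{lem:crosscuts}(c), we have $T^+_{jk}=-\log(1-z_j/z_k)+O(L^{-1/4})$ off the diagonal. Second, the same applies to $T^-_{jk}=-\log(1-\zeta_j\overline{\zeta_k})$, with the orientation reversed. Hence
\begin{equation}\label{eq:norms}
\tr^\pm T^+\approx\ell_+\mp\log N,\qquad\tr^-T^-\approx\ell_--\log N .
\end{equation}
Third, the matrix $G_{jk}=G(z_j,z_k)$ is symmetric, and $\re G_{jj}=\ell_+-\ell+O(1)$ by Lemma~\ref{lem:crosscuts}(b). Fourth, let $A_{jk}=A(z_j,\zeta_k)=\log(1-w_j/\widetilde w_k)$. Then $\re A_{jj}=-\ell+O(1)$. For $j\ne k$, we move $w'$ from $\widetilde w_k$ to $w_k$ along $I_k$. This segment stays outside $\{g_+>\eps_+\}$ and at distance at least $(L-2)r$ from $w_j$. Therefore $\log(1-w_j/w')$ changes by $O(1/L)$ plus a number that depends only on $k$. By \eqref{eq:branch}, the off-diagonal entries $A_{jk}$ equal $\log(1-z_j/z_k)+O(1/L)$, up to terms that do not contribute to \eqref{eq:trace}. Thus \eqref{eq:sawtooth} gives
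\begin{equation}\label{eq:kernels}
\re\tr^+G\approx\ell_+-\ell,\qquad\re\tr^+A\approx\log N-\ell .
\end{equation}

Define $\nu_n=\frac1N\sum_je^{2\pi inj/N}\delta_{z_j}$ and $\widetilde\nu_n=\frac1N\sum_je^{2\pi inj/N}\delta_{\zeta_j}$. For real $x,y,v$, Lemma~\ref{lem:grunsky} with $(\nu,\nu_+,\nu_-)=(v\nu_n,x\nu_{-n},y\widetilde\nu_{-n})$ gives
\[
2v\re\bigl(x\widehat G(n)+y\widehat A(n)\bigr)\le v^2\widehat{T^+}(n)+x^2\widehat{T^+}(-n)+y^2\widehat{T^-}(-n).
\]
We sum over $0\le n\le(N-1)/2$ with the weights that define $\tr^+$, and insert \eqref{eq:norms} and \eqref{eq:kernels}. Up to the errors allowed in $\approx$, the result is
\[
\bigl((v+y)^2-x^2\bigr)\log N\le(v-x)^2\ell_++y^2\ell_-+2v(x+y)\ell .
\]
With $x=\lambda-1$, $y=1-s$ and $v=\lambda+s$, this becomes
\[
4\lambda\log N\le(1+s)^2\ell_++(1-s)^2\ell_-+2(\lambda^2-s^2)\ell .
\]
Lemma~\ref{lem:reduction} completes the proof.
\end{proof}

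\begin{proof}[Proof of Theorem~\ref{thm:A}\textup{(iii)} and of sufficiency in \textup{(i)}]
Let $X=(\sqrt p\pm\sqrt q)^2\ne0$. Taking $\lambda=1/X$ and $s=(\sqrt p\mp\sqrt q)/(\sqrt p\pm\sqrt q)$ in \eqref{eq:family}, we obtain (iii). In particular, $\Pi\le1-p-q$ when $S=1$ or $D=1$. Note that
\[
(S-1)(1-D)=4pq-(1-p-q)^2 .
\]
Thus $\{D\le1\le S\}$ is the convex side of a parabola. Each of its interior points lies on a chord with both endpoints in the open quadrant. By H\"older's inequality $\Pi$ is convex, so $\Pi\le1-p-q$ on the whole region. A circle gives equality.
\end{proof}

Necessity in (i) is proved in Subsection~\ref{subsec:quadratic}.

\section{The wedge phase}\label{sec:wedge}

\subsection{Entropy and the pre-Schwarzian derivative}
In this subsection all constants are absolute, and $dA$ is area measure. The first lemma is a relative of the formula of Richter and Sundberg for the local Dirichlet integral \cite{RS91}.

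\begin{lemma}\label{lem:douglas}
If $E$ is holomorphic in $\D$ and $|\xi|>1$, then
\[
\int_\D\Bigl|E'+\frac{2E}{z-\xi}\Bigr|^2(1-|z|^2)^2\,dA\le2\int_\D|E|^2\,dA .
\]
\end{lemma}

\begin{proof}
By Fatou's lemma, we may assume that $E$ is a polynomial. We expand the square and integrate the mixed term by parts, using $E'\overline E=\partial|E|^2$. The left side becomes
\[
\int_\D|E'|^2(1-|z|^2)^2\,dA+4\int_\D|E|^2(1-|z|^2)\,\frac{|z-\xi|^2+1-|\xi|^2}{|z-\xi|^2}\,dA .
\]
The fraction is at most $1$. If we replace it by $1$, the monomials are orthogonal, and for $E=z^n$ we get $\pi\frac{2n+4}{(n+1)(n+2)}=2\int_\D|z^n|^2\,dA$.
\end{proof}

The next lemma says that a conformal map cannot resemble a wedge at many boundary points simultaneously.

\begin{lemma}\label{lem:predict}
Let $F$ be univalent in $\D$ and omit the values $v_1,\dots,v_N\in\C$. Let $|z_j|=\rho\in[1/2,1)$ and $|z_j-z_k|\ge1-\rho$ for $j\ne k$. Put $\xi_j=1/\overline{z_j}$. For $\delta\in[-1/2,1]\setminus\{0\}$ define
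\[
E_j=\frac{F'}{F-v_j}-\frac{1+\delta}{z-\xi_j}.
\]
Then
\[
\log N\le C+\frac{2+C|\delta|^{2/3}}{\delta^2}\cdot\frac1{\pi N}\sum_j\int_\D|E_j|^2\,dA .
\]
\end{lemma}

\begin{proof}
The functions $P_j(z)=(\rho^{-2}-|z|^2)/|z-\xi_j|^2$ are positive and harmonic in $\D$, with $P_j(0)=1$. Let $u=\frac1N\sum P_j$ and
\[
\mathcal I=\int_{|z|=\rho}\Bigl(\frac1N\sum_jP_j\log P_j-u\log u\Bigr)\frac{d\theta}{2\pi}.
\]
On $|z|=\rho$, the function $P_j$ is the Poisson kernel of radius $\rho^2$, so the mean of $P_j\log P_j$ is $-\log(1-\rho^4)$. By the separation of the points, $Nu\le C/(1-\rho)$ on this circle. Hence $\mathcal I\ge\log N-C$.

On the other hand, $\Delta(P\log P)=|\nabla P|^2/P$ for a positive harmonic function $P$. For every vector field $T$,
\[
\frac1N\sum_j\frac{|\nabla P_j|^2}{P_j}-\frac{|\nabla u|^2}u=\frac1N\sum_jP_j|\nabla\log P_j-T|^2-u|\nabla\log u-T|^2 .
\]
Moreover, $2\partial\log P_j=-2/(z-\xi_j)$ plus a function independent of $j$. By Green's formula, for every measurable function $V\colon\D\to\C$,
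\[
\mathcal I\le\frac2{\pi N}\sum_j\int_{\rho\D}\Bigl|\frac1{z-\xi_j}-V\Bigr|^2P_j\log\frac\rho{|z|}\,dA .
\]
We let $V(z)$ be the point closest to $F''(z)/(\delta F'(z))$ in the closed disk with center $0$ and radius $1/(1-|z|)$. This disk contains all the points $1/(z-\xi_j)$, so
\begin{equation}\label{eq:truncation}
\Bigl|\frac1{z-\xi_j}-V\Bigr|\le\min\Bigl\{\frac1{|\delta|}\Bigl|\frac{F''}{F'}-\frac\delta{z-\xi_j}\Bigr|,\ \frac2{1-|z|}\Bigr\}.
\end{equation}
For $|z|<\rho$ we have
\[
\log\frac\rho{|z|}\le\frac{\rho^2-|z|^2}2+2(1-|z|)\log\frac1{|z|},\qquad
(\rho^{-2}-|z|^2)(\rho^2-|z|^2)\le(1-|z|^2)^2 .
\]
By \eqref{eq:truncation} and the mean value property of $P_j$, the term $2(1-|z|)\log(1/|z|)$ contributes at most a constant. Therefore
\begin{equation}\label{eq:mmse}
\log N\le C+\frac1{\pi N}\sum_j\int_\D\Bigl|\frac1{z-\xi_j}-V\Bigr|^2W_j\,dA,\qquad W_j=\frac{(1-|z|^2)^2}{|z-\xi_j|^2}.
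\end{equation}

Fix $j$ and drop it from the notation. Put $e=(z-\xi)E$, so that $F'/(F-v)=(1+\delta+e)/(z-\xi)$. Logarithmic differentiation gives
\[
\frac{F''}{F'}-\frac\delta{z-\xi}=\frac{e'}{1+\delta+e}+E .
\]
By Lemma~\ref{lem:douglas}, $\int|e'+E|^2W\le2\int|E|^2$. Since $W\le4$, we also have $\int|e'|^2W\le C\int|E|^2$.

Let $\eta=|\delta|^{2/3}/4$. On the set $\{|e|\le\eta\}$ we have $|(1+\delta+e)^{-1}-1|\le C\eta$. By the first bound in \eqref{eq:truncation}, this set contributes at most $(2+C\eta)\delta^{-2}\int|E|^2$ to the integral in \eqref{eq:mmse}. On the set $\{|e|>\eta\}$, the second bound shows that the integrand is at most
\[
\frac{16}{|z-\xi|^2}\le\frac{16|E|^2}{\eta^2}=\frac{256|\delta|^{2/3}}{\delta^2}|E|^2 .
\]
Adding the two contributions proves the lemma.
\end{proof}

\subsection{The upper bound}
By symmetry we may assume that $p>q$. (If $p=q$, then $D=0$ and $1-p-q>-S/2$, so there is nothing to prove in (ii).) We put
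\[
\delta=\sqrt{D/S}\in(0,1),\qquad\sigma_\pm=1\pm\delta,\qquad\lambda=S/4 .
\]
Then $p=\lambda\sigma_+^2$, $q=\lambda\sigma_-^2$ and $D=4\lambda\delta^2$.

\begin{proof}[Proof of the first part of Theorem~\ref{thm:A}\textup{(ii)}]
Consider a configuration and the points given by Lemma~\ref{lem:crosscuts}. Let $\mathcal D(u)=\frac1\pi\int_\D|u'|^2\,dA$. By a change of variables,
\[
\mathcal D(A(\cdot,\zeta_j))+\mathcal D(A(z_j,\cdot))=\frac1\pi\int_{U_+}\frac{dA(w)}{|w-\widetilde w_j|^2}+\frac1\pi\int_{U_-}\frac{|w_j|^2\,dA(w)}{|w|^2|w-w_j|^2}.
\]
By Lemma~\ref{lem:crosscuts}(b), the disk $B(x_j,2r)$ contributes $O(1)$. So does the exterior of a disk about $x_j$ of small fixed radius. In between, both integrands equal $|w-x_j|^{-2}\bigl(1+O(r/|w-x_j|)+O(|w-x_j|)\bigr)$. Since $U_+$ and $U_-$ are disjoint, the sum is at most $2\ell+O(1)$.

The function $-\log(1-z\overline{z_j})$ is the reproducing kernel at $z_j$ for the norm $\mathcal D$ on functions that vanish at $0$. Define
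\[
\mathcal B_j^+=\mathcal D\bigl(A(z,\zeta_j)-\sigma_+\log(1-z\overline{z_j})\bigr),\qquad
\mathcal B_j^-=\mathcal D\bigl(A(z_j,\zeta)-\sigma_-\log(1-\zeta\overline{\zeta_j})\bigr).
\]
We expand the squares and use $\re A(z_j,\zeta_j)=-\ell+O(1)$ and $\sigma_++\sigma_-=2$. This gives
\begin{equation}\label{eq:defect}
\mathcal B_j^++\mathcal B_j^-\le\sigma_+^2\ell_++\sigma_-^2\ell_--2\ell+O(1).
\end{equation}

The derivatives of the functions in $\mathcal B_j^\pm$ are the functions $E_j$ of Lemma~\ref{lem:predict}, for the map $F_\pm$ and the parameter $\pm\delta$. The omitted values are $\widetilde w_j$ and $1/w_j$, respectively. For large $L$, the required separation follows from Lemma~\ref{lem:crosscuts}(c). If $\delta\le1/2$, we apply Lemma~\ref{lem:predict} on both sides and take the average. If $\delta>1/2$, we apply it only to $F_+$ and enlarge the constant. In both cases,
\[
\log N\le C+\frac{1+C\delta^{2/3}}{\delta^2}\cdot\frac1N\sum_j(\mathcal B_j^++\mathcal B_j^-)
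\]
with an absolute constant $C$. Suppose that $\lambda\delta^2\ge1+C\delta^{2/3}$, that is, $D\ge4+4C(D/S)^{1/3}$. Then \eqref{eq:defect} yields $\log N\le p\ell_++q\ell_--\frac S2\ell+O(1)$. By Lemma~\ref{lem:reduction}, $\Pi(p,q)\le-S/2$. A wedge with angles $\pi\sigma_\pm$ gives equality.
\end{proof}

\subsection{A decorated wedge}
We use a standard fact on extremal distance; see \cite[Chapter~IV]{GM05}. Fix a boundary arc $I_0$ of a Jordan domain, and let $I$ be a boundary arc at a definite distance from $I_0$. Then $\omega(I)\asymp e^{-\pi d}$, where $d$ is the extremal distance between $I_0$ and $I$. Moreover, $d$ is the least Dirichlet integral of a function equal to $0$ and to $1$ on the two remaining boundary arcs.

\begin{proof}[Proof of the second part of Theorem~\ref{thm:A}\textup{(ii)}]
Let $\Lambda_0$ be the common boundary of the sectors $\{0<\arg w<\pi\sigma_+\}$ and $\{-\pi\sigma_-<\arg w<0\}$, oriented with the first sector on its left. Fix a simple oriented polygonal line $\Lambda$ that agrees with $\R$ outside $\frac12\D$ and has a corner of the same shape. By this we mean that, for some complex affine map $T$ with $T(\overline\D)\subset\frac12\D$, we have $\Lambda\cap T(\overline\D)=T(\Lambda_0\cap\overline\D)$ as oriented arcs.

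For small $\eta>0$, put $\phi_0(w)=w/4$ and $\phi_1(w)=\frac12+\eta T(w)$. Inside $B(\frac12,\eta)$, replace $\Lambda_0$ by $\frac12+\eta\Lambda$. The new curve agrees with $\phi_k(\Lambda_0)$ in the disk $\phi_k(\D)$, for $k=0,1$. Hence we can repeat the replacement inside these two disjoint disks, and so on. The limit is a Jordan curve $\Gamma$ through $\infty$. Let $\Omega_\pm$ be its sides, with any choice of poles. Below, $c$ and $C$ are positive constants independent of $\eta$.

For a word $\mathbf k$ with $n_0$ zeros and $n_1$ ones, let $\phi_{\mathbf k}$ be the corresponding composition. Let $\Delta_{\mathbf k}=\phi_{\mathbf k}(\D)$, and denote its radius by $r_{\mathbf k}$. We claim that
\begin{equation}\label{eq:lower}
\omega_\pm(\Delta_{\mathbf k})\ge c\,\bigl(4^{-1/\sigma_\pm}e^{-C\eta^2}\bigr)^{n_0}(c\eta)^{n_1}.
\end{equation}
We apply the above fact with $I_0=\Gamma\setminus\D$ and $I=\Gamma\cap\overline{\Delta_{\mathbf k}}$. On $\mathbb S^1$ and on each of the nested circles leading to $\Delta_{\mathbf k}$, we give the test function the values $|\arg w|/(\pi\sigma_\pm)$ in the rescaled coordinate. It then suffices to treat one step at a time.

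On $\D\setminus\phi_0(\D)$ we use the function $|\arg w|/(\pi\sigma_\pm)$, multiplied by a standard cutoff that vanishes on $B(\frac12,\eta)$ and equals $1$ off $B(\frac12,2\eta)$. Its energy is at most $(\log4)/(\pi\sigma_\pm)+C\eta^2$.

On $\D\setminus\phi_1(\D)$ we use $|\arg(w-\frac12)|/\pi$ in the half-annulus $\eta<|w-\frac12|<c$. The two remaining regions have fixed shape up to scaling. There we use fixed Lipschitz extensions, equal to $1$ on $\phi_0(\D)$. The energy is at most $\frac1\pi\log\frac1\eta+C$.

Finally, outside $\D$ and inside $\Delta_{\mathbf k}$ no boundary values are prescribed, and a radial cutoff costs at most $C$. Adding the energies proves \eqref{eq:lower}.

We have $p/\sigma_++q/\sigma_-=S/2$ and $p+q-S/2=D/2$. Summing over all words of length $n$, we obtain
\[
\sum_{\mathbf k}\omega_+(\Delta_{\mathbf k})^p\,\omega_-(\Delta_{\mathbf k})^q\,r_{\mathbf k}^{-S/2}\ge c\,\bigl(e^{-C\eta^2}+c\eta^{D/2}\bigr)^n .
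\]
If $D<4$ and $\eta$ is small, the right side grows exponentially in $n$. The disks are disjoint, and their radii take only $n+1$ values, all in $[(c\eta)^n,4^{-n}]$. Keeping the radius with the largest contribution, we conclude that $\Pi_\Omega(p,q)>-S/2$.
\end{proof}

\section{Dimension and Lyapunov exponents of matings}

\subsection{The dimension bounds}
If $E=E(\alpha_+,\alpha_-)$ is non-empty, then its packing dimension $f$ satisfies
\begin{equation}\label{eq:legendre}
0\le f\le p\alpha_++q\alpha_-+\Pi_\Omega(p,q)\qquad\text{for all }p,q>0.
\end{equation}
Indeed, for $\eta>0$ the set $E$ is a countable union of sets on each of which $\omega_\pm(B(x,r))\ge r^{\alpha_\pm+\eta}$ for all $r$ below a fixed threshold. By the definition of $\Pi_\Omega$, each of these sets has upper box dimension at most $p(\alpha_++\eta)+q(\alpha_-+\eta)+\Pi_\Omega(p,q)$.

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:C}]
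Put
\[
Q(s)=(1+s)^2\alpha_++(1-s)^2\alpha_--2s^2 .
\]
By \eqref{eq:family}, \eqref{eq:legendre} and continuity, $4\lambda f\le Q(s)+2\lambda^2$ for all $s\in\R$ and $\lambda>0$. In particular $Q\ge0$, so either $\alpha_+=\alpha_-=1$ or $\alpha_++\alpha_->2$. In both cases $\min Q=2\Theta$. Optimizing in $\lambda$ gives $f^2\le\Theta$.

If $\alpha_\pm\ge1$, then $\Theta\ge1$ and $f\le\sqrt\Theta\le\Theta$. Otherwise, we may assume that $\alpha_+<1$. Then $Q$ has its minimum at $s=1/\delta$, where $\delta=(\alpha_++\alpha_--2)/(\alpha_--\alpha_+)\in(0,1)$. We apply Theorem~\ref{thm:A}(ii) with $p=C(s+1)^2$ and $q=C(s-1)^2$, where $C$ is a large absolute constant. Then \eqref{eq:legendre} gives $f\le CQ(s)=2C\Theta$.
\end{proof}

\subsection{Invariant measures}

\begin{lemma}\label{lem:typical}
In the setting of Theorem~\ref{thm:D}, the set $E(\chi_+/\chi,\chi_-/\chi)$ has Hausdorff dimension at least $h/\chi$.
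\end{lemma}

\begin{proof}
Since $R$ is expanding on $X$, for all small $\rho>0$ the following holds. For $x\in X$ and $n\ge1$, the inverse branch $R_x^{-n}$ that sends $R^{\circ n}(x)$ to $x$ is univalent on $B(R^{\circ n}(x),\rho)$, and it preserves $\Gamma$ and its two sides. Let $r_n=|(R^{\circ n})'(x)|^{-1}$. The ratios $r_n/r_{n+1}$ are bounded above and below, and by Birkhoff's theorem $r_n=e^{-n\chi+o(n)}$ for $\mu$-a.e.\ $x$. By Koebe's theorem,
\[
B(x,r_n/C)\subset R_x^{-n}\bigl(B(R^{\circ n}(x),\rho/2)\bigr)\subset B(x,Cr_n).
\]
The middle set lies in the Bowen ball of length $n$ and radius $O(\rho)$ about $x$. By the Brin--Katok formula \cite{BK83}, the measure of this Bowen ball decays almost everywhere at an exponential rate that tends to $h$ as $\rho\to0$. Hence the lower local dimension of $\mu$ is at least $h/\chi$ almost everywhere.

The map $F_+$ is a homeomorphism of closed disks. Therefore $F_+^{-1}\circ R_x^{-n}\circ F_+$ is defined on the part of $\overline\D$ that lies in a disk of fixed radius about $F_+^{-1}(R^{\circ n}(x))$. It extends by reflection to a univalent inverse branch of $f_+^{\circ n}$. Applying Koebe's theorem to this branch, we get
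\[
\omega_+(B(x,Cr_n))\ge C^{-1}\bigl|(f_+^{\circ n})'(F_+^{-1}(x))\bigr|^{-1}=e^{-n\chi_++o(n)}
\]
for $\mu$-a.e.\ $x$. The same holds on the other side. Thus $E(\chi_+/\chi,\chi_-/\chi)$ has full $\mu$-measure, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Let $\alpha_\pm=\chi_\pm/\chi$. By Lemma~\ref{lem:typical} and the upper bound in Theorem~\ref{thm:C},
\[
(h/\chi)^2(\alpha_++\alpha_--2)\le2\alpha_+\alpha_--\alpha_+-\alpha_- .
\]
Multiplying by $\chi^3$ gives the claim.
\end{proof}

\subsection{Matings of quadratic Blaschke products}\label{subsec:quadratic}
The remaining lower bounds come from a second-order expansion in the style of \cite{Rue82,McM08}. For small real $a,b$, consider
\[
R_{a,b}(z)=z\,\frac{z+a}{1+bz}.
\]
Its Julia set is a Jordan curve that separates the basins of $0$ and $\infty$, and the map is expanding on it. The multipliers at $0$ and $\infty$ are $a$ and $b$. Hence the two circle maps are the Blaschke products $R_{a,a}$ and $R_{b,b}$. Let $\chi(a,b)$ be the Lyapunov exponent of the measure of maximal entropy of $R_{a,b}$. For this measure, $h=\log2$, $\chi_+=\chi(a,a)$ and $\chi_-=\chi(b,b)$.

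\begin{lemma}\label{lem:expansion}
We have $\chi(a,b)=\log2+\frac14ab+O(|a|^3+|b|^3)$.
\end{lemma}

\begin{proof}
Write the conjugacy from $z^2|_{\mathbb S^1}$ to $R=R_{a,b}$ as $\gamma(z)=ze^{u(z)}$, so that
\[
u(z^2)-2u(z)=\log(1+a/\gamma(z))-\log(1+b\gamma(z)).
\]
By the implicit function theorem in $C(\mathbb S^1)$, the function $u$ is analytic in $(a,b)$. Its linear part is $\sum_{n\ge0}2^{-n-1}(bz^{2^n}-az^{-2^n})$. By invariance of the measure, $\chi(a,b)$ is the mean over $\mathbb S^1$ of $\log|wR'(w)/R(w)|$ at $w=\gamma(z)$. Up to terms of third order,
\[
\log\frac{wR'(w)}{R(w)}=\log2-\frac12\Bigl(\frac aw+bw\Bigr)+\frac12\Bigl(\frac{a^2}{w^2}+b^2w^2\Bigr)-\frac18\Bigl(\frac aw+bw\Bigr)^2 .
\]
To second order, each of $a/\gamma$ and $b\gamma$ has mean $-ab/2$. The means of the last three terms are therefore $ab/2$, $0$ and $-ab/4$.
\end{proof}

Put $\kappa=1/(4\log2)$. Up to errors of third order in $(a,b)$, the lemma gives
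\begin{equation}\label{eq:exponents}
\frac{\chi_+}\chi=1+\kappa a(a-b),\qquad\frac{\chi_-}\chi=1+\kappa b(b-a),\qquad\frac h\chi=1-\kappa ab .
\end{equation}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:A}\textup{(i)}]
Let $t=1-p-q$, and suppose that $t^2>4pq$. By Lemma~\ref{lem:typical}, \eqref{eq:legendre} and \eqref{eq:exponents},
\[
\Pi(p,q)\ge\frac{h-p\chi_+-q\chi_-}\chi=t-\kappa\,(pa^2+tab+qb^2)+O(|a|^3+|b|^3).
\]
The quadratic form is indefinite, so $\Pi(p,q)>t$.
\end{proof}

\begin{proof}[Proof of sharpness in Theorem~\ref{thm:C}]
At $(1+\tau u,1+\tau v)$ we have $\Theta=1+2\tau uv/(u+v)$, which gives the upper bound. For the lower bound, fix $u'<u$ and $v'<v$ with $u'+v'>0$, and put
\[
(a,b)=\sqrt{\frac\tau{\kappa(u'+v')}}\,(u',-v').
\]
By \eqref{eq:exponents}, for small $\tau$ we have $\chi_+/\chi\le1+\tau u$ and $\chi_-/\chi\le1+\tau v$, while
\[
h/\chi=1+\tau u'v'/(u'+v')+O(\tau^{3/2}).
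\]
The sets $E(\alpha_+,\alpha_-)$ increase with $\alpha_\pm$. We apply Lemma~\ref{lem:typical}, and then let $(u',v')\to(u,v)$.
\end{proof}

The bound $\sqrt\Theta$ is the geometric mean of $1$ and $\Theta$, and one may expect that the harmonic mean can be used instead. We recall an equivalent formula being conjectured in lectures of I.~Prause, but we have no printed reference for it. As $\alpha_-\to\infty$, it turns into the one-sided bound $2-1/\alpha_+$, which corresponds to the estimates of \cite{BIPS26}.

\begin{problem}\label{problem}
Is it true that $\mathcal F(\alpha_+,\alpha_-)\le2\Theta/(1+\Theta)$? Is $\Pi(p,q)=-S/2$ for all $p,q>0$ with $D\ge4$?
\end{problem}

\end{document}
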